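\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\id}{\openone}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}
\title{Optimal conversion rates of multi-particle pure states under
positive partial transpose preserving operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishizaka and Plenio showed that positive-partial-transpose-preserving
operations (PPT-operations) convert any genuinely $N$-partite pure
entangled state into any other with nonzero probability. We give an
explicit success probability for every such pair, and determine the
optimal probability up to dimension-independent factors when either
state is a GHZ state. We then obtain exact asymptotic rates. For any
number of parties, every pure state yields GHZ states at a rate equal
to its smallest bipartite entanglement entropy. In particular, a
triangle of EPR pairs yields two GHZ states, while the optimal rate
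under local operations and classical communication is $3/2$. In the
opposite direction, the GHZ cost of every tripartite pure state equals
its regularized relative entropy of entanglement with respect to
PPT-states, and the cost of the $N$-qubit $W$ state is
$(N-1)\log_2[N/(N-1)]$. Finally, we determine the optimal rate between
any two networks of GHZ states and EPR pairs, which covers all
tripartite stabilizer states.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The value of an entangled state depends on the operations with which
it may be processed. Once these are fixed, one can ask which states can
be reached from a given one, and how efficiently. For bipartite pure
states under local operations and classical communication (LOCC), the
asymptotic efficiency is a ratio of entanglement entropies
\cite{BBPS}.

For three or more parties much less is known. Single copies fall into
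incomparable classes, such as those of the GHZ and $W$ states
\cite{DVC}, and no finite set of states generates all others
reversibly \cite{GWQ}. Even the rate at which GHZ states can be
distilled from a general pure state is unknown. It cannot exceed the
smallest entanglement entropy over all bipartitions, which we call the
min-cut entropy, and several protocols give lower bounds
\cite{SVW,VC19,SME}. Min-cut rates are attained when the target is an
EPR pair between two chosen parties \cite{SVW,HOW}, and for networks of
GHZ states when a vanishing success probability is accepted
\cite{VC17}. For GHZ distillation with vanishing error, however, the
min-cut entropy has recently been shown to be out of reach. A triangle
of EPR pairs has min-cut entropy 2, but its GHZ rate is $3/2$ under
LOCC \cite{IRT,SE} and even under separable operations \cite{SE}.

PPT-operations \cite{Rains} form a larger class, under which the
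Schmidt rank can increase \cite{APE,Ishizaka}. Ishizaka and Plenio
\cite{IP} proved that they make all genuinely $N$-partite pure entangled
states inter-convertible with nonzero probability. They optimized this
probability in some examples, but gave no estimate in general. In a
sequel \cite{IP2} they showed that the asymptotic conversion between
GHZ and $W$ states is irreversible, leaving both rates undetermined.
Deterministic PPT conversions have since been studied in detail for two
parties \cite{MW,WW,RFWG}. For more parties, Murray {\em et al.}
\cite{Murray} constructed PPT monotones and derived upper bounds on
distillation rates from them. To our knowledge, matching protocols for
general pure states have not been given.

In this paper we turn the convertibility theorem of Ref.~\cite{IP} into
a quantitative one and obtain optimal rates. Notation is fixed in
Sec.~\ref{sec:notation}. Section~\ref{sec:single} gives a success
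probability for every pair of states, Eq.~(\ref{prob}), which equals
one under a simple condition. In Sec.~\ref{sec:distill} we show that
PPT-operations distill GHZ states from every pure state at the min-cut
entropy, Eq.~(\ref{mincut}). This is our main result. The reverse
conversion is solved for $W$ states in Sec.~\ref{sec:W} and for all
tripartite pure states in Sec.~\ref{sec:cost}. In
Sec.~\ref{sec:networks} we determine the rate between arbitrary
networks of GHZ states. Section~\ref{sec:summary} is a summary, and
three longer proofs are placed in the appendices.

\section{Basic notation}
\label{sec:notation}

We consider $N\ge2$ parties with finite-dimensional spaces. A cut is a
division of the parties into two nonempty sets $S$ and $\bar S$. There
are
\[
 m=2^{N-1}-1
\]
cuts, and we put $M=m+1$. The partial transposition of the parties in
$S$ is $\Gamma_S$. An operator $X$ is called PPT if $X\ge0$ and
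$X^{\Gamma_S}\ge0$ for every cut. As in Ref.~\cite{IP}, a map $\Psi$ is
called PPT if $\Psi$ and all $\Gamma_S\circ\Psi\circ\Gamma_S$ are
completely positive.

For a vector $v$, not necessarily normalized, we write
$\rho_v=|v\rangle\langle v|$ and $v_S=\tr_{\bar S}\rho_v$. The success
probability $p(\psi\to\phi)$ is the largest $p$ for which
$\Psi(\rho_\psi)=p\rho_\phi$, where $\Psi$ is a PPT map that is
completed to a trace preserving map by a second PPT map. This is the
more restrictive of the two schemes of Ref.~\cite{IP}. The $K$-level
GHZ state is
\[
 |G_K\rangle=\frac{1}{\sqrt K}\sum_{i=1}^K|i\rangle^{\otimes N},
\]
so that $G_{2^k}$ consists of $k$ qubit GHZ states. Logarithms are to
base two, $H$ is the von Neumann entropy, and
$H_{1+s}(\rho)=-s^{-1}\log\tr\rho^{1+s}$.

All maps constructed below have the form
$\Psi(\rho)=\sum_j\tr(A_j\rho)B_j$ with $A_j,B_j\ge0$, and we specify
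them by $\Omega=\sum_jA_j\otimes B_j$. Such a map is PPT if
\begin{equation}
 \sum_j (A_j^{\Gamma_S})^T\otimes B_j^{\Gamma_S}\ge0
 \label{pptcond}
\end{equation}
for every cut. If moreover $\omega=\id-\sum_j\tr(B_j)A_j$ is PPT, then
$\rho\mapsto\tr(\omega\rho)|0\cdots0\rangle\langle0\cdots0|$ is a PPT
completion. To check Eq.~(\ref{pptcond}) we use the rule
\begin{equation}
 \pm A\le A',\ \ \pm B\le B'\ \Rightarrow\
 \pm A\otimes B\le A'\otimes B'.
 \label{rule}
\end{equation}
It follows by expanding
$(A'+A)\otimes(B'\mp B)+(A'-A)\otimes(B'\pm B)\ge0$. Its hypotheses are
unchanged by transposing $A$ and $A'$, so the full transposition in
Eq.~(\ref{pptcond}) will need no further attention.

The initial state will enter through its largest squared Schmidt
coefficient,
\[
 \lambda_S(v)=\|v_S\|_\infty,\qquad \lambda(v)=\max_S\lambda_S(v).
\]
A unit vector $\psi$ is genuinely entangled exactly if
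$\lambda(\psi)<1$. If $\Pi$ is a projector on $S$ whose range contains
the support of $v_S$, then
\begin{equation}
 \pm\rho_v^{\Gamma_S}\le\Pi^T\otimes v_{\bar S}\le\lambda_S(v)\id.
 \label{schmidt}
\end{equation}
Indeed, in a Schmidt basis with coefficients $s_i$, the first
inequality reduces to the positivity of the $2\times2$ matrices with
diagonal entries $s_i^2,s_j^2$ and off-diagonal entries $\pm s_is_j$.
We also use that a contraction $C$ acting only on $\bar S$ satisfies
\begin{equation}
 (Cv)_S\le v_S.
 \label{contraction}
\end{equation}

The target state will enter through
\begin{equation}
 \kappa(v)=\min\{\tr X:\ X\ge0,\
 \pm\rho_v^{\Gamma_S}\le X^{\Gamma_S}\ \forall S\}.
 \label{kappa}
\end{equation}
For $N=2$, $\log\kappa$ is the $\kappa$-entanglement of Wang and Wilde
\cite{WW}. Suppose that $v=\sum_jc_ja_j$, where $c_j\ge0$ and the $a_j$
are unit vectors that are products over all parties. Write
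$a_j=\alpha_j\otimes\beta_j$ across a cut $S$, and put
\begin{equation}
 X(S)=\sum_{jk}c_jc_k\,\rho_{\alpha_j}\otimes\rho_{\beta_k}.
 \label{XS}
\end{equation}
This operator is fully separable. With
$\xi_{jk}=\alpha_j^*\otimes\beta_k$ we have
\[
 X(S)^{\Gamma_S}\pm\rho_v^{\Gamma_S}
 =\frac12\sum_{jk}c_jc_k\,\rho_{\xi_{jk}\pm\xi_{kj}}\ge0.
\]
Hence $\sum_SX(S)$ is feasible in Eq.~(\ref{kappa}), and
\begin{equation}
 \kappa(v)\le m\Big(\sum_jc_j\Big)^2,\qquad \kappa(G_K)\le mK.
 \label{kappabound}
\end{equation}

\section{Convertibility of single copies}
\label{sec:single}

Let $\psi$ be genuinely entangled and let $\phi$ be any pure state. Put
$\lambda=\lambda(\psi)$ and $\kappa=\kappa(\phi)$, and let $X$ attain
the minimum defining $\kappa$. Like Refs.~\cite{APE,IP}, and like
Ref.~\cite{CPV} for other classes of operations, we test for $\psi$ and
prepare $\phi$ if the test is passed. In Ref.~\cite{IP} the other
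outcome prepares a multiple of $\id-\rho_\phi$. We let it prepare
$X/\kappa$ instead:
\begin{equation}
 \Omega=q\Big[r\,\rho_\psi\otimes\rho_\phi
 +(\id-\rho_\psi)\otimes\frac{X}{\kappa}\Big],
 \label{trial}
\end{equation}
where
\[
 r=\min\Big\{1,\frac{1-\lambda}{\lambda\kappa}\Big\},\qquad
 q=\frac{1}{1+\lambda(1-r)}.
\]
By Eq.~(\ref{schmidt}),
\[
 \pm r\kappa\,\rho_\psi^{\Gamma_S}\le(1-\lambda)\id
 \le\id-\rho_\psi^{\Gamma_S}.
\]
Together with $\pm\rho_\phi^{\Gamma_S}\le X^{\Gamma_S}$ and
Eq.~(\ref{rule}), this proves Eq.~(\ref{pptcond}). The completion
$\omega=(1-q)\id+q(1-r)\rho_\psi$ is PPT, because
$\omega^{\Gamma_S}\ge[1-q-q(1-r)\lambda]\id=0$. Consequently,
\begin{equation}
 p(\psi\to\phi)\ge\frac{r}{1+\lambda(1-r)}.
 \label{prob}
\end{equation}
The right-hand side is positive, which recovers the convertibility
theorem of Ref.~\cite{IP}. Furthermore, {\em the conversion is exact
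and deterministic whenever}
\begin{equation}
 \lambda(\psi)\,[\kappa(\phi)+1]\le1.
 \label{det}
\end{equation}
For example, from an EPR pair to a maximally entangled state of rank
$d'>2$, Eq.~(\ref{prob}) gives $2/(3d'-1)$, while the optimum is
$2/(3d'-4)$ \cite{IP}.

For an upper bound, let $\Psi(\rho_\psi)=p\rho_\phi$ with $p>0$, and
let $X'$ be optimal for $\kappa(\psi)$. Since $\Psi$ and
$\Gamma_S\circ\Psi\circ\Gamma_S$ are positive, $\Psi(X')/p$ is feasible
for $\phi$. Since $\Psi$ does not increase the trace,
$p\le\kappa(\psi)/\kappa(\phi)$. Now take $\psi=G_K$ with $K\ge2$, for
which $\lambda=1/K$. Equations~(\ref{kappabound}) and (\ref{prob}) give
\begin{equation}
 \frac13\le\frac{p(G_K\to\phi)}{\min\{1,K/\kappa(\phi)\}}\le m.
 \label{fromGHZ}
\end{equation}
The optimal probability from a GHZ state to any pure state is thus
determined up to a factor that depends only on $N$.

\section{Conversion to GHZ states}
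\label{sec:distill}

Let $F_K(\psi)$ be the largest value of
$\langle G_K|\Psi(\rho_\psi)|G_K\rangle$ over trace preserving PPT
maps. We compare it with
\[
 f_K(\psi)=\max\{|\langle v|\psi\rangle|^2:\
 \|v\|\le1,\ \lambda(v)\le1/K\},
\]
whose bipartite version appears in Ref.~\cite{RFWG}.

Given $\Psi$, put $A=\Psi^\dagger(\rho_{G_K})$, so that $0\le A\le\id$.
Suppose that $a=\langle\psi|A|\psi\rangle>0$, and let
$v=A\psi/\sqrt a$. Then $\|v\|\le1$ and $|\langle v|\psi\rangle|^2=a$,
and $\rho_v\le A$ by the Cauchy--Schwarz inequality. If a unit vector
$\xi$ is a product across $S$, then $\Psi(\rho_\xi)^{\Gamma_S}$ is a
state, and Eq.~(\ref{schmidt}) gives
\[
 |\langle\xi|v\rangle|^2\le\langle\xi|A|\xi\rangle
 =\tr\{\rho_{G_K}^{\Gamma_S}\Psi(\rho_\xi)^{\Gamma_S}\}\le1/K.
\]
Hence $\lambda(v)\le1/K$, and $F_K\le f_K$.

Conversely, let $X$ and $\kappa\le mK$ refer to $G_K$. If $\|v\|\le1$
and $\lambda(v)\le1/(MK)$, then $\kappa\lambda(v)\le1-\lambda(v)$. As
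in Sec.~\ref{sec:single},
$\Omega=\rho_v\otimes\rho_{G_K}+(\id-\rho_v)\otimes X/\kappa$ is then a
trace preserving PPT map. Therefore
\begin{equation}
 f_{MK}(\psi)\le F_K(\psi)\le f_K(\psi).
 \label{fid}
\end{equation}

For exact conversion, take $v$ optimal for $f_K(\psi)$ and
\[
 \Omega=\frac13\Big[\frac{1-\lambda(\psi)}{m}\,\rho_v\otimes\rho_{G_K}
 +(\id-\rho_\psi)\otimes\frac X\kappa\Big].
\]
This is PPT by the same argument, since
$\pm(\kappa/m)\rho_v^{\Gamma_S}\le\id$. Its completion is PPT because
$\rho_v$, $\rho_\psi$ and their partial transposes have norm at most
one. Thus
\begin{equation}
 \frac{1-\lambda(\psi)}{3m}f_K(\psi)\le p(\psi\to G_K)\le f_K(\psi).
 \label{toGHZ}
\end{equation}
In particular, $p(\psi\to G_K)=1$ requires $K\le1/\lambda(\psi)$. By
Eq.~(\ref{det}), $K\le1/[M\lambda(\psi)]$ suffices. Since
$\lambda(\psi^{\otimes n})=\lambda(\psi)^n$, the rate of exact
deterministic GHZ distillation is $-\log\lambda(\psi)$.

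Let us now allow a vanishing error. The distillable entanglement
$E_D(\psi)$ is the supremum of the $R\ge0$ for which
$F_K(\psi^{\otimes n})\to1$ with $K=\lceil2^{nR}\rceil$. By
Eq.~(\ref{fid}), we need a single vector close to $\psi^{\otimes n}$
whose Schmidt coefficients are small across all cuts. For $N\ge4$ the
typical projectors of different cuts need not commute. In fact, the
conjecture that every marginal can be flattened to its own entropy at
the same time \cite{Dutil,DF} is false \cite{Collins}.

We only need to flatten all cuts to a common level, and this is always
possible. Fix $K>0$ and an integer $\ell\ge2$. For a vector $u$ define
\begin{equation}
 Q_S(u)=\sum_ip_i\min\{1,(Kp_i)^{\ell-1}\},
 \label{Q}
\end{equation}
where the $p_i$ are the eigenvalues of $u_S$. In
Appendix~\ref{app:flat} we prove that {\em for every $u$ there is a
vector $w$ with}
\begin{equation}
 \lambda(w)\le\frac1K,\qquad
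 \|u-w\|^2\le c_\ell^{N-2}\sum_SQ_S(u),
 \label{flat}
\end{equation}
where $c_\ell=1+4^\ell(2\ell-1)!!$ and the sum runs over the cuts. No
dimension enters this bound.

Apply Eq.~(\ref{flat}) to $u=\psi$ with $K$ replaced by $4MK$, and put
$d=\|\psi-w\|$. If $d\le1/2$, then $v=w/\|w\|$ satisfies
$\lambda(v)\le1/(MK)$ and $|\langle v|\psi\rangle|^2\ge1-d^2$. If
$d>1/2$, then $4d^2>1$. In both cases $1-F_K\le4d^2$. Since
$\min\{1,x^{\ell-1}\}\le x^s$ for $0\le s\le\ell-1$, we obtain the
single copy bound
\begin{equation}
 1-F_K(\psi)\le4c_\ell^{N-2}\sum_S\min_{0\le s\le\ell-1}
 (4MK)^s\tr\psi_S^{1+s}.
 \label{oneshot}
\end{equation}

For $\psi^{\otimes n}$ and $K=\lceil2^{nR}\rceil$, the term of the cut
$S$ is at most a constant times $2^{-ns[H_{1+s}(\psi_S)-R]}$. If
$R<H(\psi_S)$, this decays exponentially for small $s>0$. On the other
hand, every $v$ that is feasible for $f_K$ and every projector $\Pi$ on
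$S$ satisfy $\|\Pi v\|^2\le\tr\Pi/K$, so that
\[
 |\langle v|\psi^{\otimes n}\rangle|\le\sqrt{\tr\Pi/K}
 +\|(\id-\Pi)\psi^{\otimes n}\|.
\]
Choosing a typical projector gives the standard converse: $F_K\to0$ if
$R>H(\psi_S)$ for some cut. Consequently, {\em for every pure state of
any number of parties,}
\begin{equation}
 E_D(\psi)=\min_SH(\psi_S).
 \label{mincut}
\end{equation}

A triangle of EPR pairs therefore yields two GHZ states, in contrast to
the value $3/2$ for LOCC and separable operations. If every two of $N$
parties share an EPR pair, the rate is $N-1$, in contrast to $N/2$
\cite{IRT,SE}. The advantage of PPT-operations for pure states, which
disappears at vanishing error for two parties \cite{MW}, thus persists
for three or more.

Equation~(\ref{oneshot}) also gives the optimal decay of the error. Let
$\Pi$ project on the eigenvalues of $\psi_S$ that exceed $4/K$, and let
$t$ be their sum. Then $\tr\Pi\le tK/4$. For $v$ optimal for $f_K$,
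with $\langle v|\psi\rangle\ge0$, we find
\[
 2(1-f_K)\ge\|\psi-v\|^2\ge(\|\Pi\psi\|-\|\Pi v\|)^2\ge t/4.
\]
For $\psi^{\otimes n}$, $t$ is a tail probability of a sum of $n$
independent variables that take the value $\log p_i$ with probability
$p_i$. For $-\log\lambda_S(\psi)<R<H(\psi_S)$, Cram\'er's theorem
\cite{DZ} gives its exponent as $\sup_{s>0}s[H_{1+s}(\psi_S)-R]$. For
$R<-\log\lambda_S(\psi)$ this supremum is infinite. As $\ell$ in
Eq.~(\ref{oneshot}) is arbitrary, the two bounds match:
\begin{multline}
 \lim_{n\to\infty}-\frac1n\log[1-F_{\lceil2^{nR}\rceil}(\psi^{\otimes n})]\\
 =\min_S\,\sup_{s>0}\,s[H_{1+s}(\psi_S)-R]
 \label{exponent}
\end{multline}
for all $0<R<E_D(\psi)$ other than the values $-\log\lambda_S(\psi)$.
This is the exponent of bipartite entanglement concentration
\cite{HKMMW} across the worst cut.

\section{Conversion from GHZ to $W$ state}
\label{sec:W}

The GHZ cost $E_C(\phi)$ is the infimum of the $R\ge0$ for which trace
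preserving PPT maps take $G_{\lceil2^{nR}\rceil}$ to $\phi^{\otimes n}$
with fidelity tending to one. We first evaluate it for
\[
 |W_N\rangle=\frac{|10\cdots0\rangle+\cdots+|0\cdots01\rangle}{\sqrt N}.
\]
Put $g=(1-1/N)^{N-1}$. The product states closest to $W_N$ are
\cite{WEGM}
\[
 |a_\theta\rangle=N^{-N/2}
 \big(\sqrt{N-1}\,|0\rangle+e^{i\theta}|1\rangle\big)^{\otimes N}.
\]
The component of $a_\theta$ with one excitation is
$e^{i\theta}\sqrt g\,W_N$. Summing over $\theta=2\pi j/(N+1)$ with
$j=0,\ldots,N$ therefore gives
\[
 |W_N\rangle=\frac{1}{(N+1)\sqrt g}\sum_\theta e^{-i\theta}|a_\theta\rangle.
\]
Taking tensor powers, Eq.~(\ref{kappabound}) yields
$\kappa(W_N^{\otimes n})\le mg^{-n}$. By Eq.~(\ref{det}),
$W_N^{\otimes n}$ is obtained exactly and deterministically from $G_K$
once $K\ge mg^{-n}+1$.

To see that this rate is optimal, we show in Appendix~\ref{app:W} that
every PPT-state $\sigma$ satisfies
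\begin{equation}
 \tr\{\rho_{W_N}^{\otimes n}\sigma\}\le g^n.
 \label{Woverlap}
\end{equation}
We have $\rho_{G_K}\le K\tau$, where the separable state $\tau$ is the
diagonal part of $\rho_{G_K}$. The fidelity of $\Psi(\rho_{G_K})$ with
$W_N^{\otimes n}$ is therefore at most $Kg^n$. As a result,
\begin{equation}
 E_C(W_N)=(N-1)\log\frac{N}{N-1}.
 \label{Wcost}
\end{equation}

For three parties, Eqs.~(\ref{mincut}) and (\ref{Wcost}) give the
optimal numbers of output copies per input copy,
\begin{align}
 R(W\to GHZ)&=\log3-\tfrac23\approx0.918,\\
 R(GHZ\to W)&=1/\log\tfrac94\approx0.855.
\end{align}
These are the two rates left undetermined in Ref.~\cite{IP2}.

For separable $\sigma$, Eq.~(\ref{Woverlap}) is due to Zhu, Chen and
Hayashi \cite{ZCH}. For $N=3$, the lower bound $E_C\ge\log\frac94$ can
also be obtained by combining Refs.~\cite{PV,MI}.

\section{Conversion from GHZ to arbitrary pure states}
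\label{sec:cost}

Let $E_{\rm PPT}(\rho)$ be the minimum of
$\tr\{\rho(\log\rho-\log\tau)\}$ over PPT-states $\tau$, and put
$E^\infty_{\rm PPT}(\phi)=\lim_nE_{\rm PPT}(\rho_\phi^{\otimes n})/n$.
Define $E^\infty_{\rm sep}$ likewise with fully separable states.

The quantity $E_{\rm PPT}$ cannot increase under trace preserving PPT
maps, and $E_{\rm PPT}(\rho_{G_K})\le\log K$. Its values on two states
at trace distance $\epsilon$ in total dimension $D$ differ by at most
$\epsilon\log D+2$ \cite{Winter}. Hence $E_C\ge E^\infty_{\rm PPT}$,
which is the argument used in Ref.~\cite{IP2}.

For an upper bound, let $E^\infty$ be either of the two regularized
quantities, and fix $\delta>0$. For large $l$ there is a state $\tau$
of full rank in the corresponding set such that
$-\langle\phi^{\otimes l}|\log\tau|\phi^{\otimes l}\rangle
\le l(E^\infty+\delta)$. Surplus copies can be discarded, so we may
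take $n=kl$. Put $L=2^{n(E^\infty+2\delta)}$ and $Y=L\tau^{\otimes k}$.
Let $v$ be the projection of $\phi^{\otimes n}$ on the eigenspaces of
$Y$ with eigenvalue at least one. Then
$\langle v|Y^{-1}|v\rangle\le1$. Together with the law of large
numbers, this gives
\begin{equation}
 \rho_v\le Y,\qquad\tr Y=L,\qquad\|v-\phi^{\otimes n}\|\to0.
 \label{dominate}
\end{equation}

In the separable case, write $Y=\sum_j\rho_{b_j}$ with product vectors
$b_j$. Then $v=\sum_jz_jb_j$, where $z_j=\langle b_j|Y^{-1}|v\rangle$
and $\sum_j|z_j|^2\le1$. The Cauchy--Schwarz inequality gives
$\sum_j|z_j|\,\|b_j\|\le\sqrt L$, so $\kappa(v)\le mL$. By
Eq.~(\ref{det}), $v/\|v\|$ can be prepared from $G_K$ with $K=O(L)$.
Letting $\delta\to0$, we obtain for all $N$
\begin{equation}
 E^\infty_{\rm PPT}(\phi)\le E_C(\phi)\le E^\infty_{\rm sep}(\phi).
 \label{sandwich}
\end{equation}

If $Y$ is only PPT, no product expansion is available. For three
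parties, however, we construct in Appendix~\ref{app:cost} a vector $w$
with
\begin{equation}
 \|w-\phi^{\otimes n}\|\to0,\qquad\kappa(w)\le3\cdot2^{3n\delta}L.
 \label{kappaw}
\end{equation}
Applying Eq.~(\ref{det}) to $w/\|w\|$ gives
$E_C\le E^\infty_{\rm PPT}+5\delta$. Consequently, {\em for every
tripartite pure state,}
\begin{equation}
 E_C(\phi)=E^\infty_{\rm PPT}(\phi).
 \label{cost}
\end{equation}
The two monotones with which Ref.~\cite{IP2} detected irreversibility
are thus the only obstructions. A genuinely entangled tripartite pure
state is reversibly inter-convertible with GHZ states if and only if
$E^\infty_{\rm PPT}(\phi)=\min_SH(\phi_S)$.

A related result for LOCC is due to Tang, Zhu and Wang \cite{TZW}.
There the GHZ states are not counted, and the regularized relative
entropy of entanglement of a marginal gives the classical communication
that one party must send.

\section{Conversion of GHZ networks}
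\label{sec:networks}

A network $x$ assigns weights $x_e>0$ to some sets $e$ of at least two
parties, called edges. In $n$ copies of the network, the parties of
each edge share a GHZ state $\rho_e$ with $K_e=\lceil2^{nx_e}\rceil$
levels. We ask for the supremum $R(x\to y)$ of the rates $R$ at which a
network $y$, with states $\rho'_e$ of $K'_e=\lceil2^{nRy_e}\rceil$
levels, can be obtained with fidelity tending to one.

A partition $P$ of the parties into $|P|$ blocks breaks an edge if the
edge lies in no single block. Let $x(P)$ be the total weight of the
broken edges. For each edge of $y$, let $X_e$ be the sum of the
operators in Eq.~(\ref{XS}) for $\rho'_e$ over the cuts of $e$. It is
diagonal, and $\tr X_e\le mK'_e$. We define
\begin{align*}
 A_P&=\bigotimes_{e\ {\rm unbroken}}\rho_e\ \otimes
      \bigotimes_{e\ {\rm broken}}\frac{\id}{K_e},\\
 B_P&=\bigotimes_{e\ {\rm unbroken}}\rho'_e\ \otimes
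      \bigotimes_{e\ {\rm broken}}X_e,
\end{align*}
where $e$ runs over the edges of $x$ and of $y$, respectively. For the
partition with one block, these are the initial and target states.

Let $P\wedge S$ be the common refinement of $P$ and a cut $S$. The map
$\Gamma_S$ changes only the factors of those edges that are broken by
$P\wedge S$ but not by $P$. Applying Eqs.~(\ref{rule}) and
(\ref{schmidt}) factor by factor, we find
\begin{equation}
 \pm A_P^{\Gamma_S}\le A_{P\wedge S},\qquad
 \pm B_P^{\Gamma_S}\le B_{P\wedge S}.
 \label{refine}
\end{equation}
The right-hand sides are invariant under $\Gamma_S$.

Let $b$ be the number of partitions of the parties. Our trial form has
one term for each of them:
\begin{equation}
 \Omega=\frac1Z\sum_Pb^{|P|-1}A_P\otimes B_P,\quad
 Z=\sum_Pb^{|P|-1}t_P,
 \label{network}
\end{equation}
where $t_P=\|A_P\|_\infty\tr B_P$. Fix a cut $S$. The terms with
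$P\wedge S=P$ are positive and unchanged by $\Gamma_S$. For any other
$P$, put $Q=P\wedge S$, so that $|P|\le|Q|-1$. By Eq.~(\ref{refine}),
the partial transpose of its term is at least
$-b^{|Q|-2}A_Q\otimes B_Q/Z$. At most $b$ partitions lead to the same
$Q$, and the term of $Q$ compensates all of them. The map is therefore
PPT. Its completion is PPT by the choice of $Z$, since
$\|A_P^{\Gamma_S}\|_\infty\le\|A_P\|_\infty$.

On the initial state, the map outputs $B_P/\tr B_P$ with probability
$b^{|P|-1}t_P/Z$. This output is the target state whenever $y(P)=0$.
Moreover, $Z\ge1$ and $t_P=O(2^{n[Ry(P)-x(P)]})$. The fidelity thus
tends to one if $Ry(P)<x(P)$ for all $P$ with $y(P)>0$.

For the converse, fix $P$ and let $\tau$ be the initial state with each
broken $\rho_e$ replaced by its diagonal part. The initial state is at
most $\tau\prod_{\rm broken}K_e$. For any trace preserving PPT map
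$\Psi$, the state $\sigma=\Psi(\tau)$ satisfies $\sigma^{\Gamma_S}\ge0$
for each block $S$ of $P$, because $\tau$ does. Define $A'_Q$ like
$A_Q$, but for the target network. For such $S$ and any partition $Q$,
Eq.~(\ref{refine}) gives
\[
 \tr\{A'_Q\sigma\}\le\tr\{A'_{Q\wedge S}\,\sigma^{\Gamma_S}\}
 =\tr\{A'_{Q\wedge S}\,\sigma\}.
\]
Start from the partition with one block and let $S$ run through the
blocks of $P$. The overlap of $\sigma$ with the target is then bounded
by $\|A'_P\|_\infty=\prod_{\rm broken}1/K'_e$. The fidelity of the
conversion is therefore $O(2^{n[x(P)-Ry(P)]})$. Consequently,
\begin{equation}
 R(x\to y)=\min_{P:\,y(P)>0}\frac{x(P)}{y(P)}.
 \label{netrate}
\end{equation}

Every tripartite stabilizer state of qubits is equivalent under local
unitaries to a collection of GHZ states, EPR pairs and product states
\cite{BFG}. Equation~(\ref{netrate}) therefore gives the optimal rate
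between any two of them. It is fixed by four numbers: the three local
entropies, and the total number of GHZ states and EPR pairs.

\section{Summary}
\label{sec:summary}

We have strengthened the stochastic convertibility of multipartite pure
states under PPT-operations to an explicit success probability and a
sufficient condition for deterministic conversion. In the asymptotic
setting we determined the distillable GHZ entanglement of all pure
states together with its error exponent, the GHZ cost of all tripartite
pure states and all $W$ states, and the rate between any two GHZ
networks.

Some questions remain. For two general pure states, conversion through
GHZ states achieves the rate $E_D(\psi)/E_C(\phi)$, but this need not
be optimal. For $N\ge4$ we have not decided whether the lower bound in
Eq.~(\ref{sandwich}) is always attained. Finally, Ref.~\cite{IP} asks
whether PPT-operations are stronger than LOCC supported by PPT bound
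entanglement. Our maps can be implemented in the latter setting with
nonzero probability, but we do not know whether the rates survive. The
conversion of a triangle of EPR pairs into two GHZ states is a concrete
test of this question.

\appendix

\section{Simultaneous flattening of all cuts}
\label{app:flat}

In this appendix we prove Eq.~(\ref{flat}) by induction on $N$. The
idea of removing one party by a random measurement comes from the work
on entanglement of assistance \cite{SVW,HOW}. Here the measurement is
performed coherently and is undone afterwards.

We use two known inequalities. The first is the noncommutative
Khintchine inequality \cite{Buchholz}. If $Y=\sum_k\epsilon_kY_k$, with
complex matrices $Y_k$ and independent uniform signs $\epsilon_k$, then
\begin{multline}
 {\mathbb E}\tr(YY^\dagger)^\ell\le(2\ell-1)!!\\
 \times\max\Big\{\tr\Big(\sum_kY_kY_k^\dagger\Big)^\ell,
 \tr\Big(\sum_kY_k^\dagger Y_k\Big)^\ell\Big\}.
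 \label{khintchine}
\end{multline}
The second is Mirsky's inequality \cite{Mirsky}. If $s_i$ and $t_i$ are
the decreasingly ordered Schmidt coefficients of two vectors $u$ and
$y$ across the same cut, then $\sum_i(s_i-t_i)^2\le\|u-y\|^2$.

{\em One cut.} The vectors with $\lambda_S\le1/K$ form a closed convex
set. The nearest point $\pi_S(u)$ of this set is obtained by lowering
to $K^{-1/2}$ every Schmidt coefficient that exceeds this value. Thus
$\pi_S(u)=Cu$ for a contraction $C$ on $S$, and
\begin{equation}
 \|u-\pi_S(u)\|^2\le\sum_{p_i>1/K}p_i\le Q_S(u).
 \label{clip}
\end{equation}
This proves the case $N=2$. As a projection on a convex set, $\pi_S$
does not increase distances.

{\em Removing the last party.} Let $N\ge3$ and write
$u=\sum_{k=1}^du^{(k)}\otimes|k\rangle$, where $|k\rangle$ belongs to
party $N$. For $\epsilon\in\{\pm1\}^d$ put
$u(\epsilon)=\sum_k\epsilon_ku^{(k)}$, and use the same notation for
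other vectors. Let $T|T'$ be a cut of the first $N-1$ parties. We claim
that
\begin{equation}
 {\mathbb E}\,Q_T(u(\epsilon))\le(c_\ell-1)\,[Q_T(u)+Q_{T'}(u)],
 \label{step}
\end{equation}
where on the right $T$ and $T'$ define two different cuts of all $N$
parties.

Let $\Pi$ and $\Pi'$ project on the eigenspaces of $u_T$ and $u_{T'}$
with eigenvalue at most $1/K$. They act on disjoint sets of parties.
Put $y=\Pi\Pi'u$ and $z=u-y$. Then
\[
 \|z\|^2\le\|(\id-\Pi)u\|^2+\|(\id-\Pi')u\|^2.
\]
By Eq.~(\ref{contraction}), $y_T\le\Pi u_T\Pi$ and
$y_{T'}\le\Pi'u_{T'}\Pi'$. Comparing with Eq.~(\ref{Q}), we obtain
\begin{equation}
 \|z\|^2+K^{\ell-1}(\tr y_T^\ell+\tr y_{T'}^\ell)\le Q_T(u)+Q_{T'}(u).
 \label{split}
\end{equation}

Let $s_i$ and $t_i$ be the ordered Schmidt coefficients of
$u(\epsilon)$ and $y(\epsilon)$ across $T|T'$. If $t_i\ge s_i/2$, then
$s_i^{2\ell}\le4^\ell t_i^{2\ell}$. Otherwise $s_i^2\le4(s_i-t_i)^2$.
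Since $Q_T(u(\epsilon))=\sum_i\min\{s_i^2,K^{\ell-1}s_i^{2\ell}\}$,
Mirsky's inequality gives
\[
 Q_T(u(\epsilon))\le4^\ell\big[\|z(\epsilon)\|^2
 +K^{\ell-1}\tr y(\epsilon)_T^\ell\big].
\]
Here ${\mathbb E}\|z(\epsilon)\|^2=\|z\|^2$. If $Y_k$ is the coefficient
matrix of $y^{(k)}$ across $T|T'$, then $\sum_kY_kY_k^\dagger=y_T$, and
$\sum_kY_k^\dagger Y_k$ is the transpose of $y_{T'}$.
Equations~(\ref{khintchine}) and (\ref{split}) now prove
Eq.~(\ref{step}).

Every cut of the $N$ parties other than $\{N\}$ has exactly one side
that is a nonempty proper subset of the first $N-1$ parties. Summing
Eq.~(\ref{step}) over the cuts $T|T'$ therefore counts each of these
once. By the induction hypothesis there are $(N-1)$-partite vectors
$w(\epsilon)$ with $\lambda(w(\epsilon))\le1/K$ and
\begin{equation}
 {\mathbb E}\|u(\epsilon)-w(\epsilon)\|^2
 \le c_\ell^{N-3}(c_\ell-1)\sum_{S\ne\{N\}}Q_S(u).
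 \label{average}
\end{equation}

{\em Restoring the last party.} Let $|\epsilon\rangle$ be orthonormal
vectors labelled by the sign strings. Then
$V|k\rangle=2^{-d/2}\sum_\epsilon\epsilon_k|\epsilon\rangle$ defines an
isometry on party $N$, and
$Vu=2^{-d/2}\sum_\epsilon u(\epsilon)\otimes|\epsilon\rangle$. Put
\[
 w'=V^\dagger\,2^{-d/2}\sum_\epsilon w(\epsilon)\otimes|\epsilon\rangle.
\]
Since $V^\dagger$ is a contraction, $\|u-w'\|^2$ is at most the
left-hand side of Eq.~(\ref{average}). For every nonempty proper subset
$T$ of the first $N-1$ parties, Eq.~(\ref{contraction}) gives
\[
 w'_T\le{\mathbb E}\,w(\epsilon)_T\le\id/K.
\]

Only the cut $\{N\}$ remains, and we set $w=\pi_{\{N\}}(w')$. This
applies a contraction on party $N$, which preserves the bounds just
obtained. Hence $\lambda(w)\le1/K$. By Eq.~(\ref{clip}), and because
$\pi_{\{N\}}$ does not increase distances,
\[
 \|u-w\|\le\sqrt{Q_{\{N\}}(u)}+\|u-w'\|.
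\]
The Cauchy--Schwarz inequality and Eq.~(\ref{average}) give
\[
 \|u-w\|^2\le[1+c_\ell^{N-3}(c_\ell-1)]\sum_SQ_S(u).
\]
The bracket is at most $c_\ell^{N-2}$, which completes the induction.

\section{Optimality of the conversion from GHZ to $W$ state}
\label{app:W}

In this appendix we prove Eq.~(\ref{Woverlap}) by eliminating the
parties one at a time. On $k$ qubits let $|w_k\rangle=\sqrt k|W_k\rangle$,
let $|{\bf0}\rangle$ be the all-zero string, and put
\[
 Z_k=|w_k\rangle\langle w_k|+\beta_k|{\bf0}\rangle\langle{\bf0}|,
 \qquad\beta_k=\frac{k(N-k)}{N-1}.
\]
Then $Z_N=N\rho_{W_N}$ and $Z_1=\id$.

Fix $2\le k\le N$ and separate the first qubit from the others. We
represent operators by their coefficient matrices with respect to the
four vectors $|0,{\bf0}\rangle$, $|0,w_{k-1}\rangle$,
$|1,{\bf0}\rangle$, $|1,w_{k-1}\rangle$. An operator is positive if its
coefficient matrix is. Put
\[
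 a_k=\frac{k(N-1)}{(k-1)N},\quad b=\frac{k(N-k+1)}{N},\quad
 z=\frac kN.
\]
Since $b=a_k\beta_{k-1}$, the matrix of $a_k\id\otimes Z_{k-1}$ is
${\rm diag}(b,a_k,b,a_k)$. We choose
\[
 \tilde Z_k=\begin{pmatrix}\beta_k&0&0&0\\0&a_k&z&0\\0&z&b&0\\0&0&0&0\end{pmatrix},
 \quad
 \tilde Z_k^{\Gamma}=\begin{pmatrix}\beta_k&0&0&z\\0&a_k&0&0\\0&0&b&0\\z&0&0&0\end{pmatrix},
\]
where $\Gamma$ transposes the first qubit.

The matrix of $Z_k$ is that of $\tilde Z_k$ with $a_k$, $b$ and $z$
replaced by 1. The numbers
\[
 a_k-1=\frac{N-k}{(k-1)N},\qquad b-1=\frac{(k-1)(N-k)}{N}
\]
are nonnegative, and their product is $(1-z)^2$. Hence
$0\le Z_k\le\tilde Z_k$. Furthermore,
\[
 b-\beta_k=\frac{k(k-1)}{N(N-1)},\qquad a_k(b-\beta_k)=z^2,
\]
and therefore $\pm\tilde Z_k^\Gamma\le a_k\id\otimes Z_{k-1}$.

Both inequalities pass to tensor powers by Eq.~(\ref{rule}). Let
$\sigma_k$ be the marginal of the PPT-state $\sigma$ on the last $k$
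parties. Since $\sigma_k\ge0$ and $\sigma_k^\Gamma\ge0$,
\begin{align*}
 \tr\{Z_k^{\otimes n}\sigma_k\}
 &\le\tr\{(\tilde Z_k^\Gamma)^{\otimes n}\sigma_k^\Gamma\}\\
 &\le a_k^n\tr\{Z_{k-1}^{\otimes n}\sigma_{k-1}\}.
\end{align*}
We iterate from $k=N$ down to $k=2$. Since $\prod_{k=2}^Na_k=Ng$, this
proves Eq.~(\ref{Woverlap}).

\section{GHZ cost of tripartite pure states}
\label{app:cost}

In this appendix we derive Eq.~(\ref{kappaw}) from
Eq.~(\ref{dominate}), where $Y$ is a PPT operator of full rank on three
parties $A$, $B$ and $C$. The first step is an operator version of an
entropic inequality of Plenio and Vedral \cite{PV}.

For every vector $\xi$, Eq.~(\ref{schmidt}) and $Y^{\Gamma_A}\ge0$ give
$\langle\xi|Y|\xi\rangle\le\tr\{\xi_{BC}Y_{BC}\}$, where
$Y_{BC}=\tr_AY$. This is the reduction criterion
$Y\le\id\otimes Y_{BC}$ \cite{HH}. Hence $\rho_v\le\id\otimes Y_{BC}$,
and the vector
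\[
 z=(\id\otimes Y_{BC}^{-1/2})v
\]
has norm at most one.

Put $\mu_A=2^{-n[H(\phi_A)-2\delta]}$, and let $R_A$ project on the
eigenspaces of $z_A$ with eigenvalue at most $\mu_A$. Then
$\tr(\id-R_A)\le1/\mu_A$. All squared Schmidt coefficients of $R_Az$
across $A|BC$ are at most $\mu_A$, so $(R_Az)_{BC}\le\mu_A\id$. This
means that
\begin{equation}
 (R_Av)_{BC}\le\mu_AY_{BC}.
 \label{marginal}
\end{equation}

Let $\Pi_A$ be the typical projector of $\phi_A^{\otimes n}$, which
selects the eigenvalues between $2^{-n[H(\phi_A)+\delta]}$ and
$2^{-n[H(\phi_A)-\delta]}$. Then $\mu_A\tr\Pi_A\le2^{3n\delta}$.
Splitting $\phi_A^{\otimes n}$ into its typical and atypical parts, we
find
\[
 \|(\id-R_A)\phi^{\otimes n}\|^2\le2^{-n\delta}
 +\|(\id-\Pi_A)\phi^{\otimes n}\|^2\to0.
\]
The contraction $T_A=\Pi_AR_A$ thus satisfies
$\|(\id-T_A)\phi^{\otimes n}\|\to0$. Construct $T_B$ and $T_C$ in the
same way from the same $v$ and $Y$, and put
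\[
 w=(T_A\otimes T_B\otimes T_C)v.
\]
By the triangle inequality, $\|w-\phi^{\otimes n}\|\to0$.

It remains to bound $\kappa(w)$. Define
\[
 X_A=\mu_A\Pi_A\otimes(T_B\otimes T_C)Y_{BC}(T_B\otimes T_C)^\dagger.
\]
This operator is PPT with respect to all three cuts, because $Y_{BC}$
is PPT and local filters preserve this property. Its trace is at most
$2^{3n\delta}L$. Equations~(\ref{contraction}) and (\ref{marginal})
give
\[
 w_{BC}\le\mu_A(T_B\otimes T_C)Y_{BC}(T_B\otimes T_C)^\dagger.
\]
As $w_A$ is supported in the range of $\Pi_A$, Eq.~(\ref{schmidt})
yields
\[
 \pm\rho_w^{\Gamma_A}\le\Pi_A^T\otimes w_{BC}\le X_A^{\Gamma_A}.
\]
Define $X_B$ and $X_C$ analogously. Since each of the three operators
is PPT, $X_A+X_B+X_C$ is feasible in Eq.~(\ref{kappa}). This proves
Eq.~(\ref{kappaw}).

\begin{thebibliography}{99}
\bibitem{BBPS} C. H. Bennett, H. J. Bernstein, S. Popescu, and
B. Schumacher, Phys. Rev. A {\bf 53}, 2046 (1996).
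\bibitem{DVC} W. D\"ur, G. Vidal, and J. I. Cirac, Phys. Rev. A
{\bf 62}, 062314 (2000).
\bibitem{GWQ} J. Gu, C. Wang, and X. Qiu, arXiv:2612.22293.
\bibitem{SVW} J. A. Smolin, F. Verstraete, and A. Winter, Phys. Rev. A
{\bf 72}, 052317 (2005).
\bibitem{VC19} P. Vrana and M. Christandl, IEEE Trans. Inf. Theory
{\bf 65}, 5945 (2019), arXiv:1805.09096.
\bibitem{SME} A. Streltsov, C. Meignant, and J. Eisert, Phys. Rev.
Lett. {\bf 125}, 080502 (2020).
\bibitem{HOW} M. Horodecki, J. Oppenheim, and A. Winter, Commun. Math.
Phys. {\bf 269}, 107 (2007).
\bibitem{VC17} P. Vrana and M. Christandl, Commun. Math. Phys.
{\bf 352}, 621 (2017), arXiv:1603.03964.
\bibitem{IRT} M. Ishihara, W. Roga, and M. Takeoka, arXiv:2611.38674.
\bibitem{SE} S. Shekhar and D. Elkouss, arXiv:2611.37558.
\bibitem{Rains} E. M. Rains, IEEE Trans. Inf. Theory {\bf 47}, 2921
(2001).
\bibitem{APE} K. Audenaert, M. B. Plenio, and J. Eisert, Phys. Rev.
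Lett. {\bf 90}, 027901 (2003).
\bibitem{Ishizaka} S. Ishizaka, Phys. Rev. Lett. {\bf 93}, 190501
(2004).
\bibitem{IP} S. Ishizaka and M. B. Plenio, Phys. Rev. A {\bf 71},
052303 (2005), arXiv:quant-ph/0412193.
\bibitem{IP2} S. Ishizaka and M. B. Plenio, Phys. Rev. A {\bf 72},
042325 (2005), arXiv:quant-ph/0503025.
\bibitem{MW} W. Matthews and A. Winter, Phys. Rev. A {\bf 78}, 012317
(2008), arXiv:0801.4322.
\bibitem{WW} X. Wang and M. M. Wilde, Phys. Rev. Lett. {\bf 125},
040502 (2020).
\bibitem{RFWG} B. Regula, K. Fang, X. Wang, and M. Gu, New J. Phys.
{\bf 21}, 103017 (2019).
\bibitem{Murray} H. S. Murray, S. Bhattacharya, M. Cerezo, L. Lyu, and
M. M. Wilde, arXiv:2601.09590 and arXiv:2608.11406.
\bibitem{CPV} P. Contreras-Tejada, C. Palazuelos, and J. I. de Vicente,
Phys. Rev. Lett. {\bf 122}, 120503 (2019).
\bibitem{Dutil} N. Dutil, Ph.D. thesis, McGill University (2011).
\bibitem{DF} L. Drescher and O. Fawzi, arXiv:1312.7642.
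\bibitem{Collins} B. Collins, arXiv:2609.25726.
\bibitem{DZ} A. Dembo and O. Zeitouni, {\em Large Deviations Techniques
and Applications}, 2nd ed. (Springer, New York, 1998), Sec.~2.2.
\bibitem{HKMMW} M. Hayashi, M. Koashi, K. Matsumoto, F. Morikoshi, and
A. Winter, J. Phys. A {\bf 36}, 527 (2003).
\bibitem{WEGM} T.-C. Wei, M. Ericsson, P. M. Goldbart, and W. J. Munro,
Quantum Inf. Comput. {\bf 4}, 252 (2004).
\bibitem{ZCH} H. Zhu, L. Chen, and M. Hayashi, New J. Phys. {\bf 12},
083002 (2010).
\bibitem{PV} M. B. Plenio and V. Vedral, J. Phys. A {\bf 34}, 6997
(2001).
\bibitem{MI} A. Miranowicz and S. Ishizaka, Phys. Rev. A {\bf 78},
032310 (2008).
\bibitem{Winter} A. Winter, Commun. Math. Phys. {\bf 347}, 291 (2016).
\bibitem{TZW} Z. Tang, C. Zhu, and X. Wang, arXiv:2612.46843.
\bibitem{BFG} S. Bravyi, D. Fattal, and D. Gottesman, J. Math. Phys.
{\bf 47}, 062106 (2006).
\bibitem{Buchholz} F. Lust-Piquard, C. R. Acad. Sci. Paris S\'er. I
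{\bf 303}, 289 (1986). The constant is due to A. Buchholz, Bull. Pol.
Acad. Sci. Math. {\bf 53}, 315 (2005).
\bibitem{Mirsky} L. Mirsky, Q. J. Math. {\bf 11}, 50 (1960).
\bibitem{HH} M. Horodecki and P. Horodecki, Phys. Rev. A {\bf 59}, 4206
(1999).
\end{thebibliography}

\end{document}
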